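\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathcal M}\newcommand{\WW}{\mathcal W}\newcommand{\CU}{\mathcal C}
\newcommand{\QM}{\mathcal Q}\newcommand{\GG}{\mathbb G_m}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}\renewcommand{\AA}{\mathbb A}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\qm}{\mathrm{qm}}\newcommand{\dt}{\mathrm{dt}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\eu}{\operatorname{eu}}
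\newcommand{\ev}{\operatorname{ev}}\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\eps}{\varepsilon}
\title[Elliptic curves on determinantal double solids]{Elliptic curves on determinantal double solids.\\ Discrete torsion and genus one mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study curves of genus one on a Calabi--Yau double cover of $\PP^3$ branched along the determinant of a symmetric matrix. The small resolutions of this nodal threefold are not K\"ahler, and a B-field of order two attaches a sign to every curve class. We identify the signed Gromov--Witten invariants with those of an orbifold with discrete torsion, and compute the latter by a cancellation on the moduli of genus one quasimaps. For an $8\times8$ matrix of linear forms this proves the genus one mirror formula predicted for the noncommutative resolution by Katz, Klemm, Schimannek and Sharpe. For each of the six types of Katz and Schimannek we show that the mirror formula is equivalent to the BCOV formula for a smooth weighted complete intersection. That formula is known in four of the six cases.
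\end{abstract}
\maketitle\tableofcontents

\section{Introduction}
Let $X$ be the double cover of $\PP^3$ branched along the determinant of a general symmetric $8\times 8$ matrix of linear forms. It is a Calabi--Yau threefold with $84$ nodes. On an analytic small resolution $\widehat X$ every exceptional curve has order two in homology, so $\widehat X$ is not K\"ahler. The threefold has instead a noncommutative resolution, which is homologically projectively dual to an intersection of four quadrics in $\PP^7$ \cite{Kuz,CDHPS,Add}. Katz, Klemm, Schimannek and Sharpe \cite{KKSS} interpret the topological string on this resolution as a count of curves on $\widehat X$, with a sign which detects the torsion in homology. They predict this count from a mirror family. In genus one the prediction is an instance of the formula of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}.

Two problems have to be solved. Can the sign be followed through a degeneration of $X$ to a space cut out by equations in a toric stack? On that space, can the signed count of elliptic curves be evaluated? Theorem~\ref{thm:orbifold} settles the first problem. Theorem~\ref{thm:main} settles the second, and Corollary~\ref{cor:octic} is the predicted formula.

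Zinger proved the BCOV formula for the quintic \cite{Zinger}, and Popa proved it for complete intersections in projective space \cite{Popa}. A second proof combines the computation of Kim and Lho on quasimap spaces \cite{KL} with wall-crossing \cite{CK}. For the noncommutative resolution, Sharpe proposed genus zero invariants \cite{Sharpe}. The refinement of curve counts by torsion classes is due to Schimannek \cite{Sch}, and Katz and Schimannek extended the predictions of \cite{KKSS} to matrices with entries of higher degree \cite{KS}. Predictions of this kind are used in \cite{MS}. Lee, Lian and Romo relate the same periods to double covers with normal crossing branch divisor \cite{LLR}. Vafa and Witten \cite{VW}, and Aspinwall, Morrison and Gross \cite{AMG}, proposed that nodes carrying such a B-field arise by deforming an orbifold with discrete torsion. We prove an enumerative form of that proposal. We know of no earlier proof of the mirror predictions for these threefolds in positive genus.

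\textbf{Why the known proofs do not apply}. Those proofs start from an Euler class on a space of maps to projective space. Here the Euler class counts every curve with the same sign, and it computes the invariants of the smooth double solid. An ordinary degeneration formula also loses the sign, since it adds together curve classes which differ by a vanishing cycle.

\textbf{Two cancellations}. We make the matrix diagonal one row at a time. Each step creates a curve of $A_1$ singularities, and the semistable model contains a bundle of quadric surfaces over it. By a dimension count, a stable map contributes only if its part in this bundle is a union of lines. Two lines of a quadric pass through each point, and they carry opposite signs. The same pairs of lines produce the binomial coefficients in the formula of Abramovich and Bertram \cite{AB}. Here they cancel. At the end of the process the target is a quotient $[X^\flat/\Gamma]$ of a smooth complete intersection, and the sign has become a pairing of the two monodromies of an elliptic curve. On the quasimap space the integrand depends only on the monodromy around a node. Summing over the other monodromy gives the second cancellation.

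\subsection{What is the signed count?}
Fix $n\ge3$ positive integers $d_1\le\dots\le d_n$ of the same parity with sum $8$. Let $A=(a_{ij})$ be a general symmetric matrix of forms on $\PP^3$ with $\deg a_{ij}=(d_i+d_j)/2$, and put
\[
 X=\{y^2=\det A\}\subset\PP(1,1,1,1,4).
\]
The singularities of $X$ are nodes over the points where $A$ has corank two. Let $X^\circ$ be the smooth locus, let $Y$ be the blowup of the nodes, and let $G\subset Y$ be the union of the exceptional quadrics. Since $H_1(G,\ZZ)=0$, and a curve in $\widehat X$ has real codimension four,
\begin{equation}\label{eq:H2}
 H_2(\widehat X,\ZZ)=H_2(X^\circ,\ZZ)=
 \left\{\beta\in H_2(Y,\ZZ):\begin{array}{l}\beta\cdot G'=0\text{ for each}\\ \text{component }G'\text{ of }G\end{array}\right\}.
\end{equation}
The threefold $Y$ is projective and $K_Y=G$. For $\beta$ in \eqref{eq:H2} we therefore have a number
$N_{g,\beta}=\deg[\overline M_{g,0}(Y,\beta)]^{\vir}$.
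We take it as the definition of the Gromov--Witten invariant of $\widehat X$. Some such convention is necessary, because stable maps to $\widehat X$ in a fixed class do not form a bounded family. On maps which miss the nodes, the moduli problems for $Y$ and $\widehat X$ coincide. Proposition~\ref{prop:sum} shows that the $N_{g,\beta}$ refine the invariants of the smooth double solid, as required in \cite{KKSS}.

Section~\ref{sec:bundle} constructs a character $\eps:H_2(X^\circ,\ZZ)\to\{\pm1\}$ which is $-1$ on the exceptional curves of $\widehat X$. This is the B-field. If $H$ is the hyperplane class of $\PP^3$ and $d>0$, the signed count is the finite sum
\[
 N^\eps_{g,d}(X)=\sum_{H\cdot\beta=d}\eps(\beta)N_{g,\beta}.
\]

\subsection{The diagonal matrix and discrete torsion}
Put $r=1$ if the $d_i$ are even and $r=2$ if they are odd. Set $w_i=rd_i/2$ and $a_i=a_{ii}$, and define
\[
 X^\flat=\{y_i^2=a_i(p),\ 1\le i\le n\}\subset\PP(r,r,r,r,w_1,\dots,w_n).
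\]
This is a smooth Calabi--Yau threefold. Write $h=H/r$ for its hyperplane class. Let $\Gamma$ be the group of sign changes of an even number of the $y_i$, where for $r=2$ we require in addition that $y_n$ be fixed. For $\gamma,\gamma'\in\Gamma$ put
\[
 \langle\gamma,\gamma'\rangle=(-1)^{\#\{i\,:\,\gamma_i=\gamma'_i=-1\}} .
\]
A genus one map to $[X^\flat/\Gamma]$ has two monodromies $\gamma,\gamma'$. Let $N^{\dt}_{1,k}$ be the orbifold Gromov--Witten invariant of $h$-degree $k$ in which such a map has weight $\langle\gamma,\gamma'\rangle$. In genus zero let $N^{\dt}_{0,k}$ be the unweighted invariant. Finally put $s=1$ if $r=1$, and $s=(-1)^{n/2}$ if $r=2$.

\begin{theorem}[Nodes and discrete torsion]\label{thm:orbifold}
Let $g\le1$. Then $N^\eps_{g,d}(X)=0$ unless $r$ divides $d$, and
$N^\eps_{g,rk}(X)=s^kN^{\dt}_{g,k}$ for $k>0$.
\end{theorem}

\subsection{The mirror formula}
Define $I_0$ and $T=\log z+O(z)$ by
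\begin{equation}\label{eq:I}
 \sum_{k\ge0}z^{k+x}
 \frac{\prod_i\prod_{l=1}^{2w_ik}(2w_ix+l)}
 {\prod_i\prod_{l=1}^{w_ik}(w_ix+l)\cdot\prod_{l=1}^{rk}(rx+l)^4}
 =I_0\,(1+Tx)+O(x^2).
\end{equation}
Put $C=r^{-4r}\prod_i(4w_i)^{w_i}$. The BCOV expression with Euler number $e$, second Chern number $c$ and conifold coefficient $\nu$ is
\begin{align*}
 \mathsf B(e,c,\nu)={}&\frac c{24}(T-\log z)+\Bigl(\frac e{24}-2\Bigr)\log I_0\\
 &-\frac12\log\Bigl(z\frac{dT}{dz}\Bigr)-\frac\nu{12}\log(1-Cz).
\end{align*}
Write $\widehat e=e(\widehat X)$, $e^\flat=e(X^\flat)$ and $c^\flat=c_2(X^\flat)\cdot h$. Let $\nu$ be the order of the radical of $\langle\ ,\ \rangle$. In a general deformation of $X^\flat$, equations of degree two eliminate variables of weight two. This gives the second column of the following table.
\begin{center}\small
\begin{tabular}{llrrrrrr}
\toprule
$(d_i)$ & deformation type of $X^\flat$ & nodes & $\widehat e$ & $e^\flat$ & $c^\flat$ & $C$ & $\nu$\\
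\midrule
$(1^8)$ & $(2,2,2,2)\subset\PP^7$ & $84$ & $-128$ & $-128$ & $64$ & $2^8$ & $1$\\
$(2,2,2,2)$ & $(2,2,2,2)\subset\PP^7$ & $80$ & $-136$ & $-128$ & $64$ & $2^8$ & $2$\\
$(2,2,4)$ & $(2,4)\subset\PP^5$ & $72$ & $-152$ & $-176$ & $56$ & $2^{10}$ & $1$\\
$(1,1,1,5)$ & $(10)\subset\PP(1^3,2,5)$ & $64$ & $-168$ & $-288$ & $34$ & $2^85^5$ & $1$\\
$(1,1,3,3)$ & $(6,6)\subset\PP(1^2,2^2,3^2)$ & $76$ & $-144$ & $-120$ & $22$ & $2^83^6$ & $1$\\
$(1^5,3)$ & $(2,6)\subset\PP(1^5,3)$ & $80$ & $-136$ & $-256$ & $52$ & $2^83^3$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Genus one mirror symmetry]\label{thm:main}
For each of the six types, after the substitution $sq^r=\exp T$,
\begin{equation}\label{eq:main}
 \sum_{d>0}N^\eps_{1,d}(X)q^d-\mathsf B(\widehat e,44/r,\nu)
 =\sum_{k>0}N_{1,k}(X^\flat)\exp(kT)-\mathsf B(e^\flat,c^\flat,1).
\end{equation}
\end{theorem}

The vanishing of the left side is the mirror formula for $X$ with its B-field. The vanishing of the right side is the usual BCOV formula for $X^\flat$. The latter is a theorem of Popa \cite{Popa} in the first three rows of the table, and of Lei \cite{Lei} in the fourth. Thus the mirror formula holds for these four types. For the last two types we prove only the equivalence. The first row is the case of \cite{KKSS}.

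\begin{corollary}\label{cor:octic}
Let $A$ be a general symmetric $8\times8$ matrix of linear forms. Put
\[
 I_0=\sum_{k\ge0}\binom{2k}k^4z^k,\qquad
 T=\log z+\frac8{I_0}\sum_{k\ge1}\binom{2k}k^4\Bigl(\sum_{l=k+1}^{2k}\frac1l\Bigr)z^k .
\]
Then, with $q^2=\exp T$,
\begin{align*}
 \sum_{d>0}N^\eps_{1,d}(X)q^d={}&\frac{11}{12}(T-\log z)-\frac{22}3\log I_0\\
 &-\frac12\log\Bigl(z\frac{dT}{dz}\Bigr)-\frac1{12}\log(1-256z).
\end{align*}
\end{corollary}

\subsection{Plan of the paper}
Section~\ref{sec:degeneration} inserts a character into the degeneration formula and proves a vanishing criterion which allows arbitrary locally constant weights. Section~\ref{sec:bundle} constructs the intermediate orbifolds and their characters. Section~\ref{sec:row} compares two consecutive orbifolds and proves Theorem~\ref{thm:orbifold}. Section~\ref{sec:quasimaps} evaluates the discrete torsion on the moduli of genus one quasimaps. Section~\ref{sec:end} proves Theorem~\ref{thm:main} and computes the first coefficients. We work over $\CC$, and Chow groups have rational coefficients.

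\section{Signed counts in a degeneration}\label{sec:degeneration}
We extend the definition of the signed count to orbifolds and determine which terms of the degeneration formula can be discarded.

\subsection{The homology class of a limiting curve}
Let $\XX$ be a three-dimensional Deligne--Mumford stack with trivial canonical bundle, whose coarse space is finite over $\PP^3$. Assume that it is smooth except for nodes with trivial stabilizer. Write $\XX^\circ$ for the smooth locus and $\YY$ for the blowup of the nodes. The second equality in \eqref{eq:H2} holds for the homology of these stacks.

A \emph{simple degeneration} will mean a smooth Deligne--Mumford stack $\WW$ over a smooth connected pointed curve $(S,0)$, with coarse space projective over $S$ and a morphism to $\PP^3$. Its fibers for $t\ne0$ are blowups $\YY_t$ as above. Its central fiber is a transverse union $W\cup_DQ$ of smooth stacks. The exceptional quadrics are required to form a smooth family over $S$ disjoint from $D$. Suppose we are given characters $\eps_t$ of $H_2(\XX_t^\circ,\ZZ)$ which are locally constant in $t\neq0$.

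Let $\mathcal K\to S$ be the proper stack of Abramovich and Fantechi \cite{AF} parametrizing twisted stable maps to the fibers and to the twisted expansions of the central fiber. We take maps of genus $g$ without markings, of degree $d>0$ over $\PP^3$, and of degree zero on each exceptional quadric. For schemes this construction is due to Li \cite{Li}, and in symplectic geometry to Li and Ruan \cite{LR}.

\begin{lemma}\label{lem:weight}
The characters $\eps_t$ define a locally constant function $\eps$ on all of $\mathcal K$.
\end{lemma}
\begin{proof}
Replace each node of the domain, and each point of a singular divisor of the target, by a circle of normal directions. The circles on the two branches can be glued once an argument is chosen for every smoothing parameter. The result is a map from a closed oriented surface of genus $g$ to an orbifold homeomorphic to $\YY_t$.

In families this is the passage to Kato--Nakayama spaces \cite{KN} for the canonical logarithmic structures. The rounded curves form a topological fiber bundle over the Kato--Nakayama space $\mathcal K^{\log}$, and the rounded targets form one over $S^{\log}$ \cite{NO}. The value of $\eps_t$ on the class of the surface is therefore locally constant on $\mathcal K^{\log}$. The map $\mathcal K^{\log}\to\mathcal K$ is proper and surjective, and its fibers are connected, being quotients of tori of arguments. Hence the function descends.
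\end{proof}

For a constant family the lemma assigns a sign to every twisted stable map to $\YY$. We define $N^\eps_{g,d}(\XX)$ as the virtual degree weighted by this sign. In a simple degeneration each level set of $\eps$ is open and closed in $\mathcal K$, so its virtual degree over $t$ is independent of $t\in S$.

\subsection{The degeneration formula with weights}
The formula of \cite[\S5]{AF} is proved there as an identity of cycles. It expresses $[\mathcal K_0]^{\vir}$ as a sum over the ways of splitting the domain into a part in $W$ and a part in $Q$, joined at $\ell$ contact points. Write $K_W$ and $K_Q$ for the spaces of relative maps of the two parts, whose domains may be disconnected. They have evaluation maps $\ev$ to $(\overline ID)^\ell$, where $\overline ID$ is the rigidified inertia stack. The term of the splitting is obtained from
\[
 \Delta^!\bigl([K_W]^{\vir}\times[K_Q]^{\vir}\bigr)
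 \in A_0\bigl(K_W\times_{(\overline ID)^\ell}K_Q\bigr)
\]
by a proper \'etale pullback, a gluing pushforward and multiplication by a constant. Summing $\eps$ over the fibers of the \'etale map gives
\begin{equation}\label{eq:degeneration}
 N^\eps_{g,d}(\XX_t)=N^\eps_{g,d}(W,D)
 +\sum\int\overline\eps\cdot\Delta^!\bigl([K_W]^{\vir}\times[K_Q]^{\vir}\bigr).
\end{equation}
The first term counts relative maps to $(W,D)$ without contact points. The sum runs over the splittings whose part in $Q$ is nonempty, and $\overline\eps$ is a locally constant function on the fiber product.

The rounding of a relative map is a chain in the real oriented blowup of $W$ or $Q$ along $D$. Its boundary lies on the circles over the contact points. In the first term of \eqref{eq:degeneration} the sign is thus the value of $\eps_t$ on a class in $H_2(W\setminus D,\ZZ)$. If all contact points are untwisted and of order one, then $\overline\eps$ is a constant times the value of $\eps_t$ on the sum of the two chains.

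Since $Q$ has dimension three, Riemann--Roch gives
\begin{equation}\label{eq:vdim}
 \vdim K_Q=-(\omega_Q+D)\cdot\beta_Q+\ell-\sum\operatorname{age},
\end{equation}
where $\beta_Q$ is the total class in $Q$ and the ages are those of the contact points in $D$.

\begin{lemma}\label{lem:vanishing}
Let $K'$ be a connected component of $K_Q$ with $\vdim K'>\dim\ev(K')$. Its contribution to \eqref{eq:degeneration} is zero.
\end{lemma}
\begin{proof}
Take the Stein factorization $K'\xrightarrow{u}P\to(\overline ID)^\ell$. Then $u_*[K']^{\vir}=0$, since $\dim P=\dim\ev(K')$. The base change of $u$ to the fiber product with $K_W$ is proper and surjective with connected fibers. Hence $\overline\eps$ is pulled back along it from a locally constant function. The refined pullback $\Delta^!$ commutes with proper pushforward, and the assertion follows.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $X_8$ be a smooth double cover of $\PP^3$ branched along an octic. For all $g$ and all $d>0$ one has $\sum_{H\cdot\beta=d}N_{g,\beta}=N_{g,d}(X_8)$.
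\end{proposition}
\begin{proof}
We use the trivial character and two degenerations with $(W,D)=(Y,G)$. The first is the blowup of $y^2=\det A+t^2f$ at the nodes of $X$, for a general octic $f$. Here $Q$ is a union of quadric threefolds and $-\omega_Q=3D$. The second is the degeneration of $Y$ to the normal cone of $G$. Here $-\omega_Q=3D-G_0$, where $G_0$ is the limit of $G$ and $G_0\cdot\beta_Q=0$.

In both cases $Q$ is contracted to points of $\PP^3$, so a splitting has $\ell\ge1$. By \eqref{eq:vdim}, $\vdim K_Q=2D\cdot\beta_Q+\ell\ge3\ell$, whereas $\dim D^\ell=2\ell$. Lemma~\ref{lem:vanishing} shows that both sides equal $N_{g,d}(Y,G)$.
\end{proof}

\section{The intermediate orbifolds and their orthogonal bundle}\label{sec:bundle}
We construct a sequence of orbifolds which begins with $X$ and ends with $[X^\flat/\Gamma]$. On each of them the sign is a characteristic class of an orthogonal bundle.

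\subsection{Partially diagonal matrices}
For $0\le j\le n-1$ let $\MM_j$ be the stack obtained from $\PP^3$ by taking square roots of the divisors of $a_1,\dots,a_j$. It carries line bundles $\Lambda_i$ with $\Lambda_i^2=\OO(d_i)$ and sections $y_i$ with $y_i^2=a_i$. Let $A^{(j)}$ be the matrix obtained by deleting the first $j$ rows and columns of $A$. Define a double cover of $\MM_j$ by
\[
 \XX_j=\{v^2=\det A^{(j)}\},\qquad
 v\in\OO(4)\otimes(\Lambda_1\cdots\Lambda_j)^{-1}=\omega_{\MM_j}^{-1}.
\]
Its canonical bundle is trivial, and $\XX_0=X$.

The entries of $A$ are general sections of globally generated line bundles. By generic smoothness, $(a_1,\dots,a_j,A^{(j)})$ is transverse to all products of rank strata. Corank two has codimension three and corank three has codimension six. Consequently $\XX_j$ is smooth except for nodes over the points where $A^{(j)}$ has corank two. These points lie off the divisors of $a_1,\dots,a_j$.

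\subsection{The character}
Put $\delta=r-1$ and $E=\bigoplus_i\OO((\delta-d_i)/2)$. The matrix $\operatorname{diag}(a_1,\dots,a_j)\oplus A^{(j)}$ is a quadratic form on $E$ with values in $\OO(\delta)$. Locally on $\XX_j^\circ$ it has an orthogonal basis $e_1,\dots,e_n$ with values $y_1^2,\dots,y_j^2,v^2,1,\dots,1$. The vectors
\[
 e_1/y_1,\ \dots,\ e_j/y_j,\ e_{j+1}/v,\ e_{j+2},\ \dots,\ e_n
\]
span a locally free sheaf $V\supset E$ on which the form is nondegenerate. At a general point of a divisor the corank is at most one, and there $V$ is the unique sheaf with this property. The local definitions therefore glue. The section $vy_1\cdots y_j$ of $\OO(4)$ identifies $\det V$ with $\OO(n\delta/2)$ and orients $V$.

The structure group of $V$ is $\mathsf G=\mathrm{SO}_n$ if $\delta=0$. If $\delta=1$, then $n$ is even and $\mathsf G$ is the connected group of orthogonal similitudes. A cocharacter of $\mathsf G$ acts on the hyperbolic pairs of a fixed oriented basis with weights $(m_a,m-m_a)$. The sum $\sum_am_a$ is even on every coroot, so its parity defines a homomorphism $\pi_1(\mathsf G)\to\ZZ/2$. We set
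\[
 \eps:H_2(\XX_j^\circ,\ZZ)\longrightarrow H_2(B\mathsf G,\ZZ)=\pi_1(\mathsf G)\longrightarrow\{\pm1\}.
\]
For an $\mathrm{SO}_n$-bundle this is $(-1)^{w_2}$.

\begin{lemma}\label{lem:sphere}
Consider the Milnor fiber $v^2+b^2=\alpha c$, where $b\ne0$ is constant, and the form $\left(\begin{smallmatrix}\alpha&b\\b&c\end{smallmatrix}\right)\oplus\mathrm{id}$ on it. Then $\eps=-1$ on the vanishing sphere.
\end{lemma}
\begin{proof}
Here $V$ is the sum of a trivial bundle and an $\mathrm{SO}_2$-bundle. An oriented orthonormal frame of the latter identifies the two basis vectors with a pair $\phi_1,\phi_2\in\CC^2$ such that
\[
 \phi_1\cdot\phi_1=\alpha,\quad\phi_2\cdot\phi_2=c,\quad
 \phi_1\cdot\phi_2=b,\quad\det(\phi_1,\phi_2)=v.
\]
The frame bundle is thus the affine quadric $\{\phi_1\cdot\phi_2=b\}\simeq\mathrm{SL}_2$. It is simply connected, so its Euler class has degree $\pm1$ on the vanishing sphere.
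\end{proof}

A node of $X$ has the equation $v^2+b^2=\alpha c$ with $b$ a coordinate. In a small resolution the exceptional curve is homologous, up to sign, to the vanishing sphere of a slice $b\neq0$. Hence $\eps=-1$ on it.

\subsection{The last orbifold}
Put $y_n=v$ on $\XX_{n-1}$, and let $U\subset\CC^{4+n}$ be the affine complete intersection $y_i^2=a_i(p)$. By construction $\XX_{n-1}$ is the quotient of $U\setminus0$ by the group
\[
 \Bigl\{(l,l_1,\dots,l_n):l_i^2=l^{d_i},\ \prod_il_i=l^4\Bigr\}=\GG\times\Gamma,
\]
where $\GG$ has weights $(r,w_1,\dots,w_n)$. This $\GG$ acts freely. Indeed, for $r=2$ we have $n\ge4$, so the $a_i$ have no common zero in $\PP^3$. Thus $\XX_{n-1}=[X^\flat/\Gamma]$.

Let $\Lambda$ be the line bundle of weight one, so that $c_1(\Lambda)=h$. Let $\eta_i$ be the line bundle given by the $i$th sign character of $\Gamma$. Then
\begin{equation}\label{eq:V}
 \Lambda_i=\Lambda^{w_i}\otimes\eta_i,\qquad
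 V=\Lambda^\delta\otimes(\eta_1\oplus\dots\oplus\eta_n).
\end{equation}

\begin{lemma}\label{lem:torsion}
A map from a torus to $\XX_{n-1}$, with $\deg\Lambda=k$ and monodromies $\gamma,\gamma'$, has sign $s^k\langle\gamma,\gamma'\rangle$. A map from a sphere has sign $s^k$.
\end{lemma}
\begin{proof}
By \eqref{eq:V} the bundle $V$ is induced from $\GG\times\mathrm{SO}_n$. The scalar cocharacter has $\sum m_a=n/2$, which gives the factor $s^k$. Write the monodromies additively. The other factor is the sign of
\[
 w_2\Bigl(\bigoplus_i\eta_i\Bigr)=\sum_{i\ne j}\gamma_i\gamma'_j
 =\Bigl(\sum_i\gamma_i\Bigr)\Bigl(\sum_j\gamma'_j\Bigr)+\sum_i\gamma_i\gamma'_i
 =\sum_i\gamma_i\gamma'_i\quad\text{in }\ZZ/2.
\]
On a sphere the $\eta_i$ are trivial.
\end{proof}

\section{Splitting off one row}\label{sec:row}
Fix $0\le j\le n-2$. We degenerate the blowups of $\XX_j$ and $\XX_{j+1}$ to unions with the same main component. In genus at most one, the other component contributes nothing to either signed count.

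\subsection{The two degenerations}
Write $a=a_{j+1}$ and $A'=A^{(j+1)}$, and put
\[
 A_t=\begin{pmatrix}a&tB^{\mathsf T}\\ tB&A'\end{pmatrix},\qquad A_1=A^{(j)}.
\]
Let $\mathcal Z\to\MM_j\times\AA^1$ be the double cover $v^2=\det A_t$. Its central fiber $Z_0$ is singular at the corank two points of $A'$ and along the smooth orbifold curve
\[
 \CU=\{a=\det A'=v=0\}.
\]
On $\CU$ the matrix $A'$ has corank one. The restriction of $B$ to its kernel is a general member of a base-point-free system. Its zeros are therefore simple and avoid the orbifold points.

Near a point of $\CU$ take the Schur complement of an invertible principal block of $A'$ of maximal size. In coordinates $(\alpha,c,\zeta,t)$ on a chart of $\MM_j\times\AA^1$, the form and the cover become
\begin{equation}\label{eq:local}
 \begin{pmatrix}\alpha&tb\\ tb&c\end{pmatrix}\oplus\mathrm{id},
 \qquad v^2+t^2b^2=\alpha c.
\end{equation}
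Here $b=\zeta$ at a zero of the restriction of $B$. Elsewhere we may rescale the first basis vector so that $b=1$. At an orbifold point of $\CU$ exactly one of $y_1,\dots,y_j$ vanishes. We take it for $\zeta$, and the stabilizer acts by $(v,\zeta)\mapsto(-v,-\zeta)$.

Blow up $\CU$ in $\mathcal Z$. The exceptional divisor is the bundle of quadric surfaces
\begin{equation}\label{eq:quadric}
 \{v^2+\tau^2b^2=\alpha c\}\subset\PP^3_{[v:\alpha:c:\tau]}
\end{equation}
over $\CU$. It meets $\operatorname{Bl}_\CU Z_0$ in the smooth conic bundle $D=\{\tau=0\}$. Along $D$ the total space is smooth, and $t$ is the product of $\tau$ and an equation of the exceptional divisor. On the chart $\tau=1$ the family is the product of $v^2+b^2=\alpha c$ with the $t$-line. Thus the remaining singularities form a locally trivial family of nodes. Blow them up, and remove finitely many values $t\ne0,1$. We obtain a simple degeneration $\WW$ of $\YY_j$ with central fiber $W\cup_DQ$. The component $W$ is $\operatorname{Bl}_\CU Z_0$ with its nodes blown up.

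Now apply the same construction to $Z_0\times\AA^1$, which amounts to putting $b=0$. The proper transform of $\CU\times\AA^1$ is then a locus of transverse $A_1$ singularities, disjoint from $D$. Give it its canonical orbifold structure. The result is a simple degeneration $\WW'$ of $\YY_{j+1}$ with central fiber $W\cup_DQ'$. The general fiber of $Q'\to\CU$ is the stack $\PP(1,1,2)$, on which $D$ has class $\OO(2)$.

In both families the construction of $V$ applies to the total space away from $\CU\times0$ and the nodes. It gives locally constant characters $\eps_t$. The two bundles agree on the smooth locus of $Z_0$. Hence the term $N^\eps_{g,d}(W,D)$ in \eqref{eq:degeneration} is the same for $\WW$ and for $\WW'$.

\subsection{Curves in the exceptional component}
\begin{lemma}\label{lem:fibers}
Let $f$ be a map to $\MM_j$ from a connected twisted curve of genus at most one without markings. Every component which $f$ maps into $\CU$ is contracted.
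\end{lemma}
\begin{proof}
If $j\le1$, the coarse curve of $\CU$ is a smooth complete intersection with canonical class $(4-\sum_{i\le j}d_i)H$. This is positive because $d_1\le2$, so its genus is at least two.

Suppose $j\ge2$. The line bundles $\Lambda_i\Lambda_1^{-1}\otimes\OO((d_1-d_i)/2)$, $2\le i\le j$, have trivial squares and define a finite \'etale cover of $\MM_j$. The stabilizer of an orbifold point of $\CU$ acts by $-1$ on exactly one $\Lambda_i$. The inverse image of $\CU$ is therefore an ordinary curve. By adjunction its canonical class is $\frac12(\sum_{i>j}d_i)H$, so its components have genus at least two. Each connected component of the induced \'etale cover of the domain has arithmetic genus at most one, because its dualizing sheaf has degree at most zero. The assertion follows.
\end{proof}

\begin{proposition}\label{prop:step}
For $g\le1$ and $d>0$,
\[
 N^\eps_{g,d}(\XX_j)=N^\eps_{g,d}(W,D)=N^\eps_{g,d}(\XX_{j+1}).
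\]
\end{proposition}
\begin{proof}
Consider a splitting in \eqref{eq:degeneration} with nonempty fiber product, for either family. We write $Q$ for either exceptional component until the two cases are separated. By Lemma~\ref{lem:fibers} the class $\beta_Q$ has degree zero over $\CU$. Each connected component of the domain in $Q$ therefore lies over one point of $\CU$. It has a contact point, since the glued curve is connected and $d>0$.

\emph{Only lines can contribute.} The involution $(v,\zeta)\mapsto(-v,-\zeta)$ has isolated fixed points on the surface $D$. Thus the twisted sectors of $D$ are points of age one. By \eqref{eq:quadric} we have $-\omega_Q\cdot\beta_Q=2D\cdot\beta_Q$. The exceptional quadrics do not affect this equality, because $\beta_Q$ has degree zero on each of them. Let $\ell_0$ be the number of untwisted contact points, and let $k_1,\dots,k_m>0$ be the degrees of $D$ on the connected components. Formula \eqref{eq:vdim} gives
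\[
 \vdim K_Q=\ell_0+k_1+\dots+k_m .
\]
The contact points of one component lie on one conic of $D\to\CU$. If one of them is twisted, there are only finitely many choices for this conic. Therefore
\[
 \dim\ev(K_Q)\le\ell_0+m_0,
\]
where $m_0$ is the number of components without a twisted contact point. Each such component has integral contact orders, so its $k_i$ is at least one.

By Lemma~\ref{lem:vanishing} we may assume that every component has $k_i=1$ and a single untwisted contact point. We may also discard all connected components of $K_Q$ whose image in $D^m$ has dimension less than $2m$. Call the union of the remaining ones $K^*$. Each connected component of $K^*$ contains a map whose first contact point is a general point of $D$.

\emph{The family $\WW'$.} For such a map, the first component has degree one against $\OO(2)$ on $\PP(1,1,2)$. This is impossible, because $\OO(1)$ has integral degree on a twisted curve without twisted markings. Thus $K^*$ is empty, which proves the second equality.

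\emph{The family $\WW$.} The quadratic form \eqref{eq:quadric} is nondegenerate on the hyperplane $\tau=0$. The reflection $\tau\mapsto-\tau$ in this hyperplane is therefore globally defined. It lifts to an involution $\iota$ of $Q$ which fixes $D$ pointwise and preserves each exceptional quadric. It also lifts to the expansions of $(Q,D)$. Compose a relative map with $\iota$ on the first connected component of its domain, and leave the others unchanged. After taking the union over the possible curve classes, this is an involution of $K^*$. It preserves the virtual class and the evaluation map.

Let $\sigma$ be the rounded chain of the first component. Its boundary is the oriented circle over the contact point, which $\iota$ preserves. The involution thus changes the class of the glued curve by
\[
 [\sigma-\iota_*\sigma]\in H_2(Q\setminus D,\ZZ).
\]
This class is locally constant on $K^*$, so we may compute it when the contact point is general. Then the image of the first component is a line on a smooth quadric $Q_\zeta$, and $\iota$ sends it to the line of the other ruling through the same point of $D$. The group $H_2(Q_\zeta\setminus D,\ZZ)$ embeds in $H_2(Q_\zeta,\ZZ)$ as the subgroup generated by the difference of the rulings. Hence $[\sigma-\iota_*\sigma]$ is a generator.

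In the chart $\tau=1$ this generator moves to the vanishing sphere of a slice $\zeta=\mathrm{const}$ of \eqref{eq:local}. Its sign is $-1$ by Lemma~\ref{lem:sphere}. The involution therefore changes $\overline\eps$ to $-\overline\eps$, and the contribution of $K^*$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
Proposition~\ref{prop:step} for $j=0,\dots,n-2$ gives $N^\eps_{g,d}(X)=N^\eps_{g,d}(\XX_{n-1})$. On $\XX_{n-1}$ one has $\OO(1)=\Lambda^r$, and $\Lambda$ has integral degree on a twisted curve without markings. Hence $d=rk$. Apply Lemma~\ref{lem:torsion} to the rounded curves.
\end{proof}

\section{Discrete torsion on genus one quasimaps}\label{sec:quasimaps}
We pass from stable maps to quasimaps, where the virtual class is an Euler class. The dependence on the monodromy can then be read from the Grothendieck--Riemann--Roch formula.

\subsection{Wall-crossing}
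For a subgroup $K\subset\Gamma$ the orbifold $[X^\flat/K]$ is the GIT quotient of the affine complete intersection $U$ by $\GG\times K$. Let $F^{\qm}_K(z)$ be the generating series, in positive degrees, of its $0+$-stable quasimap invariants of genus one without markings \cite{CCK}. Zhou's theorem \cite[\S1.11]{Zhou} states that the quasimap potential in genus $g\geq1$ is the descendant Gromov--Witten potential with shifted insertions. The shift is obtained from $[\hbar I-\hbar]_+$ by setting $\hbar=-\psi$, where $I$ is the small $I$-function.

A $K$-torsor on a sphere with at most one orbifold point is trivial, and $\GG$ acts freely on $U\setminus0$. The small $I$-function is therefore that of $X^\flat$, namely the homogeneous form of \eqref{eq:I}. The shift is $(1-I_0)\psi+I_0(T-\log z)h$. The dilaton and divisor equations give
\begin{equation}\label{eq:wallK}
 F^{\qm}_K=\sum_{k>0}N_{1,k}([X^\flat/K])\exp(kT)
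 -\langle\psi\rangle_{1,1,0}\log I_0+\langle h\rangle_{1,1,0}(T-\log z).
\end{equation}

The monodromy of a genus one map or quasimap to $[X^\flat/\Gamma]$ is a locally constant subgroup $K_0\subset\Gamma$. The weight $\langle\gamma,\gamma'\rangle$ is $1$ if $K_0$ is isotropic and $-1$ otherwise. By M\"obius inversion there are integers $m_K$ such that this weight is $\sum_{K\supset K_0}m_K$. The moduli space for $[X^\flat/K]$ is \'etale of degree $|\Gamma|/|K|$ over the locus $K_0\subset K$ in the moduli space for $[X^\flat/\Gamma]$. Multiply \eqref{eq:wallK} by $m_K|K|/|\Gamma|$ and sum over $K$. This proves \eqref{eq:wallK} for the weighted invariants. We denote the weighted quasimap series by $F^{\qm}_{\dt}$.

\begin{lemma}\label{lem:degreezero}
The weighted invariants of degree zero are
\[
 \langle\psi\rangle^{\dt}_{1,1,0}=\frac{\widehat e}{24},\qquad
 \langle H\rangle^{\dt}_{1,1,0}=-\frac{44}{24}.
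\]
\end{lemma}
\begin{proof}
A constant map with monodromies $\gamma,\gamma'$ lands in the common fixed locus $F\subset X^\flat$. A nontrivial two-torsion line bundle on the domain has no cohomology. The virtual class is therefore $c_{\dim F}(F)-\lambda c_{\dim F-1}(F)$, where $\lambda$ is the Hodge class. Each pair $(\gamma,\gamma')$ has weight $\langle\gamma,\gamma'\rangle/|\Gamma|$ over $\overline M_{1,1}$, and $\int\psi=\int\lambda=1/24$.

Put $P_m=\sum_id_i^m$, and let $\sigma_m$ be the elementary symmetric functions of the $d_i$. On $\XX_{n-1}$ we have $\int H^3=2$ and
\[
 c(T)=(1+H)^4\prod_i\frac{1+d_iH/2}{1+d_iH},\qquad
 \int c_2H=\frac34P_2-4,\qquad\int c_3=\frac83-\frac7{12}P_3 .
\]
The stack $y_i=y_j=0$ has degree $d_id_j/2$ and canonical class $(d_i+d_j)H/2$. Its generic stabilizer has three generating pairs, each of sign $+1$. The stack $y_i=y_j=y_k=0$ has degree $d_id_jd_k/4$. Its stabilizer has six generating pairs, each of sign $-1$. Since $\sigma_1=8$, we obtain
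\begin{align*}
 -24\langle H\rangle^{\dt}_{1,1,0}&=\tfrac34P_2-4+\tfrac32\sigma_2=44,\\
 24\langle\psi\rangle^{\dt}_{1,1,0}
 &=\tfrac83-\tfrac7{12}P_3-\tfrac34(8\sigma_2-3\sigma_3)-\tfrac32\sigma_3
 =-296+8\sigma_2-\sigma_3 .
\end{align*}
The smooth double solid has Euler number $-296$. The number of corank two points of $A$ is $(\sigma_1\sigma_2-\sigma_3)/2$ \cite{HT}, and each adds two to the Euler number of $\widehat X$.
\end{proof}

The weighted form of \eqref{eq:wallK}, and its case $K=1$, now read
\begin{align}
 \sum_{k>0}N^{\dt}_{1,k}\exp(kT)&=F^{\qm}_{\dt}+\frac{\widehat e}{24}\log I_0+\frac{44}{24r}(T-\log z),\label{eq:walldt}\\
 \sum_{k>0}N_{1,k}(X^\flat)\exp(kT)&=F^{\qm}_1+\frac{e^\flat}{24}\log I_0+\frac{c^\flat}{24}(T-\log z).\label{eq:wallflat}
\end{align}

\subsection{The virtual degree as an integral}
Fix $k>0$. Let $\QM_\Gamma$ be the proper stack of $0+$-stable quasimaps of genus one and degree $k$, without markings, to $[\CC^4/(\GG\times\Gamma)]$. Here $\GG$ has weight $r$ and $\Gamma$ acts trivially. A point consists of a twisted curve, a line bundle $\Lambda$, a $\Gamma$-torsor and four sections $p$ of $\Lambda^r$. Let $\QM$ be the corresponding stack without $\Gamma$. We write $\pi$ for either universal curve.

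By stability the curve is smooth or a cycle of rational curves, and $\Lambda$ has positive degree on each component. Its dualizing sheaf is trivial. By Serre duality, a line bundle of positive degree on each component has no $H^1$. Thus $\QM$ and $\QM_\Gamma$ are smooth of dimension $4rk$, and the sheaves $\pi_*\Lambda_i$ and $\pi_*\Lambda_i^2$ are locally free. For a Chern character $\xi$ and a parameter $\mu$ put
\[
 \eu_\mu(\xi)=\mu^{\xi_0}\exp\sum_{l\ge1}(-1)^{l-1}(l-1)!\,\mu^{-l}\xi_l .
\]
For a vector bundle this is its Euler class, equivariant for a scaling of weight $\mu$.

\begin{lemma}\label{lem:integral}
The coefficient of $z^k$ in $F^{\qm}_{\dt}$ is
\begin{equation}\label{eq:integral}
 \int_{\QM_\Gamma}\langle\gamma,\gamma'\rangle
 \prod_{i=1}^n\frac{\eu_{2\mu}(\ch\pi_*\Lambda_i^2)}{\eu_\mu(\ch\pi_*\Lambda_i)}.
\end{equation}
The same formula with $\Gamma$ trivial gives the coefficient in $F^{\qm}_1$.
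\end{lemma}
\begin{proof}
On $U$ the equation $p=0$ implies $y=0$, so stability depends only on $p$. The space of quasimaps to $[X^\flat/\Gamma]$ is the zero locus of the section $(y_i^2-a_i(p))_i$ of $\bigoplus_i\pi_*\Lambda_i^2$ on the total space of $\bigoplus_i\pi_*\Lambda_i$. Its virtual class is the localized Euler class of this section.

Replace $a_i$ by $ua_i$ for $u\in\CC$. The curves are reduced, so the homogeneous map $y_i\mapsto y_i^2$ has no nontrivial zero and is finite. The family of zero loci is therefore proper over the $u$-line, and the degree is independent of $u$. At $u=0$ the section is equivariant for the scaling of the $y_i$. The fixed locus is the zero section, and localization \cite{GP} gives \eqref{eq:integral}.
\end{proof}

\subsection{Cancellation of the twisted sectors}
For a line bundle $M$ on the universal twisted curve, the Grothendieck--Riemann--Roch formula \cite{Chiodo,Tseng} is
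\[
 \ch R\pi_*M=\pi_*\Bigl(e^{c_1(M)}\frac{\omega}{e^\omega-1}\Bigr)
 +\frac12 i_*\Bigl(e^{c_1(M)}\sum_{m\ge2}\frac{B_m(\theta)}{m!}\,
 \frac{\psi_+^{m-1}+(-1)^m\psi_-^{m-1}}{\psi_++\psi_-}\Bigr).
\]
Here $\omega$ is the relative canonical class and $B_m$ is the Bernoulli polynomial. The map $i$ runs over the nodes with a chosen branch, $\theta$ is the age of $M$ on that branch, and $\psi_\pm$ are the cotangent classes of the coarse curve. Each nodal divisor is weighted by the order of the stabilizer of the node. With this weight it is the pullback of the nodal divisor for coarse curves. In our case all ages lie in $\{0,\frac12\}$.

On $\QM$ we have $\omega=\pi^*\lambda$. The class $12\lambda$ is the pullback of a point under the $j$-invariant $\QM\to\PP^1$. Hence $\lambda^2=0$, and $\lambda$ vanishes on the locus $\partial\subset\QM$ of singular curves. For $\theta'\in\{0,\frac12\}$ let $\Delta_{\theta'}(M)\in A_*(\partial)$ be the nodal term above with $\theta$ replaced by the fractional part of $\theta+\theta'$. Put
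\begin{equation}\label{eq:ch}
 \ch^{\theta'}(M)=(1-\lambda/2)\,\pi_*e^{c_1(M)}+\Delta_{\theta'}(M).
\end{equation}
Then $\ch^0(M)=\ch R\pi_*M$. For $\gamma\in\Gamma$ let $\theta_i(\gamma)$ be $0$ or $\frac12$ according as $\gamma_i=1$ or $-1$, and define a class on $\QM$ by
\[
 J_\gamma=\prod_{i=1}^n
 \frac{\eu_{2\mu}\bigl(\ch^0(\Lambda^{2w_i})\bigr)}{\eu_\mu\bigl(\ch^{\theta_i(\gamma)}(\Lambda^{w_i})\bigr)}.
\]
By Lemma~\ref{lem:integral}, $\int_\QM J_1$ is the coefficient of $z^k$ in $F^{\qm}_1$.

\begin{proposition}\label{prop:radical}
The integral \eqref{eq:integral} equals $\sum_\gamma\int_\QM J_\gamma$, where $\gamma$ runs over the radical of $\langle\ ,\ \rangle$.
\end{proposition}
\begin{proof}
The forgetful map $\rho:\QM_\Gamma\to\QM$ is proper and quasi-finite between smooth stacks of the same dimension, so it is flat. On a cycle of rational curves a $\Gamma$-torsor has the same monodromy $\gamma$ around every node. Thus $\rho^{-1}(\partial)$ is a disjoint union of open and closed substacks $\partial_\gamma$. Write $\rho_\gamma:\partial_\gamma\to\partial$ for the restrictions of $\rho$.

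The class $c_1(\eta_i)$ is rationally zero, and $\eta_i$ has age $\theta_i(\gamma)$ at the nodes over $\partial_\gamma$. Therefore
\[
 \ch\pi_*\Lambda_i=\rho^*\ch^0(\Lambda^{w_i})
 +\sum_\gamma\rho_\gamma^*\bigl(\Delta_{\theta_i(\gamma)}(\Lambda^{w_i})-\Delta_0(\Lambda^{w_i})\bigr),
\]
whereas $\pi_*\Lambda_i^2$ is pulled back from $\QM$. Classes supported on different $\partial_\gamma$ have product zero. The product in \eqref{eq:integral} is consequently
\[
 \rho^*J_1+\sum_\gamma\rho_\gamma^*(J_\gamma-J_1),
\]
where $J_\gamma-J_1$ is regarded as a class supported on $\partial$.

We compute the weighted degree of the flat map $\rho_\gamma$ on a nearby smooth curve. The relevant torsors have monodromy $\gamma$ on the vanishing cycle and arbitrary monodromy $\gamma'$ on a complementary cycle. Each has automorphism group $\Gamma$. The weighted degree is
\[
 \frac1{|\Gamma|}\sum_{\gamma'\in\Gamma}\langle\gamma,\gamma'\rangle,
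\]
which is one if $\gamma$ is in the radical and zero otherwise. The weighted degree of $\rho$ is the sum of these numbers. Pushing forward to $\QM$ proves the assertion.
\end{proof}

\subsection{The nontrivial radical}
The intersection pairing on the even subsets of a finite set is nondegenerate when the set has odd cardinality. Otherwise its radical is generated by the whole set. The group $\Gamma$ consists of the even subsets of $n$ elements if $r=1$, and of $n-1$ elements if $r=2$. Its radical is therefore trivial except in type $(2,2,2,2)$, where it is $\{\pm1\}$.

\begin{lemma}\label{lem:minus}
In type $(2,2,2,2)$ one has $\int_\QM J_{-1}=256^k/(12k)$.
\end{lemma}
\begin{proof}
Here $r=w_i=1$, and $\QM$ is the space of ordinary quasimaps to $\PP^3$. Put $\kappa=\pi_*e^{c_1(\Lambda)}$. Let $\xi$ be obtained from $\ch^0(\Lambda^2)$ by dividing its part of degree $l$ by $2^l$. Since $\pi_*\Lambda^2$ has rank $2k$, we have $\eu_{2\mu}(\ch^0(\Lambda^2))=4^k\eu_\mu(\xi)$. The identity $2^{1-m}B_m(0)=B_m(0)+B_m(\frac12)$ and \eqref{eq:ch} give
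\[
 \xi=2\kappa-\tfrac12\lambda\kappa+\Delta_0(\Lambda)+\Delta_{1/2}(\Lambda).
\]
As $\lambda^2=0$ and $\lambda\Delta_0=0$, it follows that
\[
 \xi-\ch^{1/2}(\Lambda)=\kappa+\Delta_0(\Lambda)=e^{\lambda/2}\ch\pi_*\Lambda .
\]
Let $R=(\pi_*\Lambda)^{\oplus4}$, which has rank $4k=\dim\QM$. Then
\[
 \int_\QM J_{-1}=256^k\int_\QM\bigl(c_{4k}(R)+\tfrac12\lambda\,c_{4k-1}(R)\bigr).
\]
The section $p$ of $R$ vanishes nowhere, so $c_{4k}(R)=0$.

Over a general value of $j$, fix the curve and a line bundle $\Lambda$ of degree $k$ on it. Exactly $2k^2$ automorphisms of the curve preserve the class of $\Lambda$. The fiber of $\QM$ is the quotient of $\PP(H^0(\Lambda)^{\oplus4})=\PP^{4k-1}$ by this group, and $R$ pulls back to $\OO(1)^{\oplus4k}$. Hence
\[
 \int_\QM\lambda\,c_{4k-1}(R)=\frac1{12}\cdot\frac{4k}{2k^2}=\frac1{6k}.\qedhere
\]
\end{proof}

\section{The mirror formula and its first coefficients}\label{sec:end}
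\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:integral}, Proposition~\ref{prop:radical} and Lemma~\ref{lem:minus} give
\[
 F^{\qm}_{\dt}=F^{\qm}_1-\frac{\nu-1}{12}\log(1-Cz).
\]
Subtract \eqref{eq:wallflat} from \eqref{eq:walldt}. We obtain
\[
 \sum_{k>0}\bigl(N^{\dt}_{1,k}-N_{1,k}(X^\flat)\bigr)\exp(kT)
 =\mathsf B(\widehat e,44/r,\nu)-\mathsf B(e^\flat,c^\flat,1).
\]
By Theorem~\ref{thm:orbifold}, $\sum_kN^{\dt}_{1,k}\exp(kT)=\sum_dN^\eps_{1,d}(X)q^d$ when $\exp T=sq^r$. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:octic}]
In type $(1^8)$ one has $r=2$, $s=1$, $\widehat e=-128$ and $\nu=1$. The series \eqref{eq:I} is that of four quadrics in $\PP^7$. The right side of \eqref{eq:main} vanishes by \cite{Popa}, and $\mathsf B(-128,22,1)$ is the stated expression.
\end{proof}

\begin{remark}
In type $(1^8)$ we have $I_0=1+16z+O(z^2)$ and $T=\log z+64z+O(z^2)$. The corollary gives $N^\eps_{1,2}=-208/3$. Genus zero maps to $[X^\flat/\Gamma]$ lift to $X^\flat$, so the $512$ lines on an intersection of four quadrics give $N^\eps_{0,2}=512/|\Gamma|=8$. The smooth double solid has Gopakumar--Vafa invariants
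\[
 n_{0,1}=29504,\qquad n_{0,2}=128834912,\qquad n_{1,1}=0,\qquad n_{1,2}=41312 .
\]
Let $n^\pm_{g,2}$ be the parts of $n_{g,2}$ with $\eps=\pm1$, and let $n^\eps_{g,2}=n^+_{g,2}-n^-_{g,2}$. A double cover has sign $+1$. The multiple cover formulas are therefore
\[
 N^\eps_{0,2}=n^\eps_{0,2}+\frac{n_{0,1}}8,\qquad
 N^\eps_{1,2}=n^\eps_{1,2}+\frac{n^\eps_{0,2}}{12}+\frac{n_{0,1}}{24}.
\]
They give $n^\eps_{0,2}=-3680$ and $n^\eps_{1,2}=-992$. By Proposition~\ref{prop:sum} the genus one invariant $41312$ splits into $n^+_{1,2}=20160$ and $n^-_{1,2}=21152$.
\end{remark}

\begin{remark}
The restriction on the genus enters twice. In genus at least two a component of a stable map may cover the curve $\CU$, so the proof of Lemma~\ref{lem:fibers} no longer applies. The higher direct images in Section~\ref{sec:quasimaps} also cease to vanish. We make no assertion about the predictions of \cite{KKSS,KS} in those genera.
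\end{remark}

\begin{thebibliography}{CDHPS}
\bibitem[AB]{AB} D. Abramovich and A. Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. \textbf{276} (2001).
\bibitem[AF]{AF} D. Abramovich and B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016).
\bibitem[Add]{Add} N. Addington, \emph{The derived category of the intersection of four quadrics}, arXiv:0904.1764.
\bibitem[AMG]{AMG} P. Aspinwall and D. Morrison, with an appendix by M. Gross, \emph{Stable singularities in string theory}, Comm. Math. Phys. \textbf{178} (1996).
\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Holomorphic anomalies in topological field theories}, Nuclear Phys. B \textbf{405} (1993).
\bibitem[CDHPS]{CDHPS} A. C\u ald\u araru, J. Distler, S. Hellerman, T. Pantev and E. Sharpe, \emph{Non-birational twisted derived equivalences in abelian GLSMs}, Comm. Math. Phys. \textbf{294} (2010).
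\bibitem[CCK]{CCK} D. Cheong, I. Ciocan-Fontanine and B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. \textbf{363} (2015).
\bibitem[Ch]{Chiodo} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).
\bibitem[CK]{CK} I. Ciocan-Fontanine and B. Kim, \emph{Quasimap wall-crossings and mirror symmetry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020).
\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).
\bibitem[HT]{HT} J. Harris and L. Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984).
\bibitem[KN]{KN} K. Kato and C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\mathbf C$}, Kodai Math. J. \textbf{22} (1999).
\bibitem[KKSS]{KKSS} S. Katz, A. Klemm, T. Schimannek and E. Sharpe, \emph{Topological strings on noncommutative resolutions}, Comm. Math. Phys. \textbf{405} (2024).
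\bibitem[KS]{KS} S. Katz and T. Schimannek, \emph{New non-commutative resolutions of determinantal Calabi--Yau threefolds from hybrid GLSM}, arXiv:2307.00047.
\bibitem[KL]{KL} B. Kim and H. Lho, \emph{Mirror theorem for elliptic quasimap invariants}, Geom. Topol. \textbf{22} (2018).
\bibitem[Ku]{Kuz} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008).
\bibitem[LLR]{LLR} T.-J. Lee, B. Lian and M. Romo, \emph{Non-commutative resolutions as mirrors of singular Calabi--Yau varieties}, arXiv:2307.02038.
\bibitem[Le]{Lei} P. Lei, \emph{Higher-genus Gromov--Witten theory of one-parameter Calabi--Yau threefolds I: Polynomiality}, arXiv:2409.11659.
\bibitem[LR]{LR} A.-M. Li and Y. Ruan, \emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. \textbf{145} (2001).
\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).
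\bibitem[MS]{MS} J. McGovern and E. Scheidegger, \emph{MSW invariants for a determinantal Calabi--Yau threefold}, arXiv:2612.04265.
\bibitem[NO]{NO} C. Nakayama and A. Ogus, \emph{Relative rounding in toric and logarithmic geometry}, Geom. Topol. \textbf{14} (2010).
\bibitem[Po]{Popa} A. Popa, \emph{The genus one Gromov--Witten invariants of Calabi--Yau complete intersections}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem[Sc]{Sch} T. Schimannek, \emph{Modular curves, the Tate--Shafarevich group and Gopakumar--Vafa invariants with discrete charges}, J. High Energy Phys. (2022).
\bibitem[Sh]{Sharpe} E. Sharpe, \emph{Predictions for Gromov--Witten invariants of noncommutative resolutions}, J. Geom. Phys. \textbf{74} (2013).
\bibitem[Ts]{Tseng} H.-H. Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. \textbf{14} (2010).
\bibitem[VW]{VW} C. Vafa and E. Witten, \emph{On orbifolds with discrete torsion}, J. Geom. Phys. \textbf{15} (1995).
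\bibitem[Zh]{Zhou} Y. Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022).
\bibitem[Zi]{Zinger} A. Zinger, \emph{The reduced genus 1 Gromov--Witten invariants of Calabi--Yau hypersurfaces}, J. Amer. Math. Soc. \textbf{22} (2009).
\end{thebibliography}
\end{document}
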